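\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{center}\Large{\bfseries\scshape A Short Proof That Approximately Symmetric Forms\\ Can Be Far From Symmetric}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mili\'cevi\'c disproved a conjecture of Tidor by constructing a multilinear form in four variables on $\F_2^n$ which changes by partition rank at most 3 when its variables are permuted, but whose distance in partition rank from every symmetric form is $\Omega(\sqrt[3]{n})$. His proof uses the bilinear regularity method. We give a short linear-algebraic proof, with the better bound $\sqrt{n}-1$. It rests on the fact that the diagonal of a symmetric matrix over $\F_2$ is a sum of some of its columns. A second, independent argument gives the bound $(n-1)/4$, which is optimal up to the constant factor.
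\end{abstract}

\section{Introduction}

The inverse theorem for the Gowers uniformity norms on $G = \F_p^n$, due to Bergelson, Tao and Ziegler~\cite{BTZ} and Tao and Ziegler~\cite{TZ}, says that a bounded function with large $\mathsf{U}^{k+1}$ norm correlates with the phase of a (non-classical) polynomial of degree at most $k$. In the quantitative approach of Gowers and Mili\'cevi\'c~\cite{GM}, one first finds a multilinear form $\alpha \colon G^k \to \F_p$ whose phase correlates with the $k$-fold multiplicative derivative of the function. To obtain a polynomial from $\alpha$, one has to replace it by a nearby symmetric form.

Distance is measured here by Naslund's \emph{partition rank}~\cite{Naslund}. Call a multilinear form a \emph{product} if its variables can be split into two non-empty sets so that it equals a multilinear form in the first set times a multilinear form in the second. Then $\on{prank}\alpha$ is the least number of products whose sum is $\alpha$. The form $\alpha$ is \emph{$r$-approximately symmetric} if $\on{prank}(\alpha - \alpha') \leq r$ for every $\alpha'$ obtained from $\alpha$ by permuting the variables.

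When $p > k$, averaging over $\on{Sym}_k$ takes an $r$-approximately symmetric form to a symmetric one within distance $k!\,r$. In low characteristic we cannot average. Tidor found a substitute for trilinear forms and proposed that one exists in general.

\begin{conjecture}[Tidor~\cite{Tidor}]
For fixed $p$ and $k$, every $r$-approximately symmetric multilinear form $G^k \to \F_p$ is within partition rank polynomial in $r$ of a symmetric multilinear form.
\end{conjecture}

Mili\'cevi\'c showed that this fails for $p = 2$ and $k = 4$, even if no particular dependence on $r$ is required.

\begin{theorem}[Mili\'cevi\'c~\cite{Mil}]\label{original}
For all sufficiently large $n$, some $3$-approximately symmetric multilinear form $\alpha \colon (\F_2^n)^4 \to \F_2$ satisfies $\on{prank}(\sigma - \alpha) \geq \Omega(\sqrt[3]{n})$ for every symmetric multilinear form $\sigma$.
\end{theorem}

He later proved that over $\F_2$ there is no such example in five variables~\cite{Mil56}. The purpose of this note is to give a short proof of Theorem~\ref{original}, in the following stronger form.

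\begin{theorem}\label{main}
For every $n \geq 1$ there is a $2$-approximately symmetric multilinear form $\phi \colon (\F_2^n)^4 \to \F_2$ such that $\on{prank}(\sigma - \phi) \geq \sqrt{n} - 1$ for every symmetric multilinear form $\sigma$.
\end{theorem}

The proof is contained in \S2 and \S3. In \S4, which is not needed for Theorem~\ref{main}, we show by a different argument that the distance from $\phi$ to the symmetric forms is in fact linear in $n$.

\medskip
\noindent\textbf{Proof overview.} The form $\phi$ is Mili\'cevi\'c's example, and like him we begin by passing to a subspace on which the linear factors in a decomposition of $\sigma - \phi$ vanish. At that point the proof in~\cite{Mil} regularizes the bilinear factors, and then determines their structure by means of a counting lemma and three rounds of comparisons under the transpositions $(1\,\,2)$, $(1\,\,3)$ and $(1\,\,4)$. We use only the permutation $(1\,\,3)(2\,\,4)$, and we need no information about the factors. A decomposition of length $r$ yields a symmetric matrix of rank $O(r)$, with rows and columns indexed by pairs, so that each column can itself be read as a matrix. Every column then has rank $O(r)$, whereas the diagonal has rank $n - O(r)$. Since the diagonal is a sum of $O(r)$ columns, we get $n = O(r^2)$.

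\section{Preliminaries}

From now on $G = \F_2^n$, with standard basis $e_1, \dots, e_n$ and dot product $\rho(x,y) = \sum_{i \in [n]} x_i y_i$.

\medskip
\noindent\textbf{Rank of bilinear forms.} The rank of a bilinear form is the rank of its matrix in any basis. Thus a sum of $s$ products of two linear forms has rank at most $s$. If $U \leq G$ has codimension at most $c$, then
\begin{equation}\label{restriction}
\on{rank} \rho|_{U \times U} \geq n - 2c,
\end{equation}
because in a suitable basis the restriction deletes at most $c$ rows and $c$ columns from an invertible matrix.

\medskip
\noindent\textbf{Diagonals of symmetric matrices.} The next fact is well known in connection with the Lights Out puzzle; see, for example, Minevich~\cite{Minevich}. We include the standard proof.

\begin{lemma}\label{diagonal}
The diagonal of a symmetric matrix $M$ over $\F_2$ is a sum of at most $\on{rank} M$ columns of $M$.
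\end{lemma}

\begin{proof}
The off-diagonal terms of $v^{\mathsf T} M v$ cancel in pairs, so $v^{\mathsf T} M v = \sum_i M_{ii} v_i$. Hence the diagonal lies in $(\ker M)^\perp$. This is the row space of $M$, which equals the column space, and it has a basis consisting of $\on{rank} M$ columns.
\end{proof}

\section{Example}

For $k \in [4]$, define a multilinear form $\phi_k \colon G^4 \to \F_2$ by setting $\phi_k(e_{i_1}, e_{i_2}, e_{i_3}, e_{i_4}) = 1$ precisely when
\begin{center}
the sequence $i_1, i_2, i_3, i_4$ takes two distinct values, each twice, and $i_k$ is the smaller value.
\end{center}
The example of~\cite{Mil} is $\phi = \phi_4$. By definition, $\phi(x_{\pi(1)}, \dots, x_{\pi(4)}) = \phi_{\pi(4)}(x_1, \dots, x_4)$ for every $\pi \in \on{Sym}_4$. The following identity, which is also from~\cite{Mil} up to relabelling, therefore shows that $\phi$ is 2-approximately symmetric.

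\begin{lemma}\label{identity}
If $\{k, l, s, t\} = [4]$, then for all $x_1, \dots, x_4 \in G$,
\[(\phi_k + \phi_l)(x_1, x_2, x_3, x_4) = \rho(x_k, x_s)\rho(x_l, x_t) + \rho(x_k, x_t)\rho(x_l, x_s).\]
\end{lemma}

\begin{proof}
It suffices to evaluate both sides at $(e_{i_1}, \dots, e_{i_4})$. If the indices take two distinct values, each twice, then each side is 1 exactly when $i_k \neq i_l$. If the indices are all equal, the identity reads $0 = 1 + 1$. In all other cases every term vanishes.
\end{proof}

Write $\psi^*(x,y,z,w) = \psi(z,w,x,y)$ for any form $\psi$ in four variables. Since $\phi^* = \phi_2$, the lemma gives
\begin{equation}\label{swap}
(\phi + \phi^*)(x,y,z,w) = \rho(x,y)\rho(z,w) + \rho(x,w)\rho(y,z).
\end{equation}
This is the only property of $\phi$ that we use for the lower bound.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be symmetric, and write $\phi + \sigma$ as a sum of $r$ products. Suppose that $c$ of them have a linear factor. Choose one such factor from each, and let $U \leq G$ be the common kernel of these $c$ linear forms. On $U^4$ we then have
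\[(\phi + \sigma)(x,y,z,w) = \sum_{i \in [a]} \beta_i(x,y)\gamma_i(z,w) + \theta(x,y,z,w),\]
where $\theta$ is a sum of $b$ products of the shape $\beta(x,z)\gamma(y,w)$ or $\beta(x,w)\gamma(y,z)$, and $a + b + c = r$. Add to this equation its image under $*$. As $\sigma^* = \sigma$, the form $\sigma$ cancels, and by~\eqref{swap} we obtain two expressions for a single form $\mu$ on $U^4$:
\begin{align}
\mu(x,y,z,w) &= \rho(x,y)\rho(z,w) + \sum_{i \in [a]} \Big(\beta_i(x,y)\gamma_i(z,w) + \gamma_i(x,y)\beta_i(z,w)\Big)\label{first}\\
&= \rho(x,w)\rho(y,z) + \theta(x,y,z,w) + \theta(z,w,x,y).\label{second}
\end{align}

Fix a basis $E$ of $U$, and let $M$ be the matrix with rows indexed by $(x,y) \in E^2$, columns indexed by $(z,w) \in E^2$, and entries $\mu(x,y,z,w)$. By~\eqref{first}, $M$ is symmetric, has rank at most $2a+1$, and has diagonal entries
\[\mu(x,y,x,y) = \rho(x,y)^2 = \rho(x,y).\]
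Lemma~\ref{diagonal} now shows that $\rho|_{U \times U}$ is a sum of at most $2a+1$ bilinear forms $\mu(\cdot, \cdot, z, w)$. Each of these has rank at most $2b+1$, since every one of the $2b+1$ products in~\eqref{second} has $x$ and $y$ in different factors. Comparing with~\eqref{restriction}, we conclude that
\[n \leq (2a+1)(2b+1) + 2c \leq (a+b+1)^2 + 2c \leq (r+1)^2.\qedhere\]
\end{proof}

\section{A linear bound}

Expanding in the first variable shows that every multilinear form on $G^4$ has partition rank at most $n$. The next bound is therefore best possible up to the constant.

\begin{theorem}\label{linear}
Every symmetric multilinear form $\sigma \colon G^4 \to \F_2$ satisfies $\on{prank}(\sigma - \phi) \geq (n-1)/4$.
\end{theorem}

The proof sets the first two variables equal, an operation that also plays a role in~\cite{TZ, Tidor, Mil56}. This produces a linear space of symmetric matrices, to which we apply the lemma below. The lemma combines two standard devices: the expansion of a symmetric determinant over involutions in characteristic 2 (see~\cite{GMT}), and the use of a monomial of top degree, as in the Chevalley--Warning theorem and the Combinatorial Nullstellensatz~\cite{Alon}. Recall that, in any linear coordinates $t_1, \dots, t_n$, a function $G \to \F_2$ is uniquely a sum of distinct monomials $t_T = \prod_{i \in T} t_i$. Its \emph{degree} is the largest $|T|$ that occurs, and does not depend on the coordinates.

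\begin{lemma}\label{minor}
Let $A(x)$ be a symmetric matrix whose entries are linear forms on $G$, and suppose that its diagonal entries span a space of dimension $m$. Let $P \colon G \to \F_2$ be a non-zero function of degree at most $d$. Then there is $x \in G$ with $P(x) = 1$ and $\on{rank} A(x) \geq m - d$.
\end{lemma}

\begin{proof}
After reordering the indices, we may choose coordinates on $G$ so that $A_{ii} = t_i$ for $i \in [m]$. Let $t_T$ be a monomial of largest degree in $P$, let $S = [m] \setminus T$, and let $A_S$ be the principal submatrix indexed by $S$. In the expansion of $\det A_S$, the term of a permutation cancels with that of its inverse, so only the identity and the involutions remain. A transposition $(i\,\,j)$ contributes the factor $A_{ij}^2$, which as a function equals $A_{ij}$. Hence $\det A_S$ is $t_S$ plus terms of degree less than $|S|$.

It follows that $t_{S \cup T}$ has coefficient 1 in $P \det A_S$. Indeed, the lower terms contribute only in degree less than $|S| + |T|$, and a monomial $t_{T'}$ of $P$ can satisfy $t_{T'} t_S = t_{S \cup T}$ only if $T' \supseteq T$, that is, only if $T' = T$. So for some $x$ we have $P(x) = \det A_S(x) = 1$, and then $\on{rank} A(x) \geq |S| \geq m - d$.
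\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Put $\tau = \phi + \sigma$, and let $A(x)$ be the matrix of the bilinear form $(z,w) \mapsto \tau(x,x,z,w)$. As $\tau$ is symmetric in its first two variables, the cross terms cancel and
\[A(x)_{ij} = \sum_{k \in [n]} x_k\, \tau(e_k, e_k, e_i, e_j).\]
Now $\phi(e_k, e_k, e_i, e_j) = 1$ exactly when $i = j < k$. Thus $A(x)$ is a symmetric matrix of linear forms. The span of its diagonal entries has dimension $m = \on{rank} B$, where $B_{ki} = \tau(e_k, e_k, e_i, e_i)$. The form $\sigma$ cancels in $B + B^{\mathsf T}$, leaving the sum of the identity matrix and the all-ones matrix. This sum has rank at least $n - 1$, so $m \geq (n-1)/2$.

Write $\tau$ as a sum of $r$ products, and suppose that $z$ and $w$ lie in the same factor in exactly $a$ of them. When the first two variables are set equal to $x$, the other factors of these $a$ products become functions $q_1(x), \dots, q_a(x)$ of degree at most 2 that vanish at 0. For fixed $x$, each of the remaining $r - a$ products has rank at most 1 in $(z,w)$. So $P = \prod_{i \in [a]} (1 + q_i)$ has degree at most $2a$, satisfies $P(0) = 1$, and has the property that $\on{rank} A(x) \leq r - a$ whenever $P(x) = 1$. Lemma~\ref{minor} gives $m - 2a \leq r - a$. Therefore $(n-1)/2 \leq m \leq r + a \leq 2r$.
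\end{proof}

\end{document}
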